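# Explicit Curves on Torus Layers and the Decay of the Mean Squared Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the transmission of a real number over $2N$ uses of an AWGN channel by means of curves on layers of flat tori. Campello, Torezzan and Costa showed, by a non-constructive argument, that this scheme can reach mean squared error $O(P^{-(2N-1)+\mu})$ at power $P$, for every $\mu>0$. We give a short, explicit and self-contained proof. The tori come from a square grid, all of them carry the same winding vector, and one elementary inequality replaces the theory of projection lattices and the existence bound for spherical codes. The resulting bound, $O(P^{-(2N-1)}(\ln P)^{2N-2})$, holds for every source value.

## I. Introduction

An analog code for bandwidth expansion has to meet two competing demands. Its curve should be long, so that weak noise hardly moves the estimate, and its folds should be well separated, so that the receiver seldom confuses them. Vaishampayan and Costa [2] balanced these demands on a single flat torus of the sphere $S^{2N-1}$, where the mean squared error (mse) decays with exponent $N$ in the power. Campello, Torezzan and Costa [1] spread the code over many tori. Their main asymptotic result [1, Thm. 3] is that this *Torus Layer Scheme* attains every exponent below $2N-1$. Codes with several curves have since been studied at finite SNR in [7].

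The only proof of that theorem known to us is the one in [1]. It extends the Lifting Construction [3] to rectangular lattices, in order to find a dense projection lattice for each torus, and converts packing densities into lengths and small-ball radii. It then draws the tori from the Chabauty–Shannon–Wyner bound, discards the nearly degenerate ones, and applies the low noise approximation of the mse.

In this work we show that none of these steps is needed. Constant factors do not affect the exponent, so the tori may be taken from a fixed patch of the sphere on which no radius is small. On that patch the single vector $(1,a,\dots,a^{N-1})$ serves every torus, and looking at one coordinate is enough to compare distances between signals with distances between source values. The mse bound then follows from the triangle inequality and Markov's inequality.

The ingredients have been used before. The vector $(1,a,\dots,a^{N-1})$ is the exponential sequence of [2]. Lemma 2 rests on the familiar expansion property of multiplication by $a$ modulo one, which underlies shift-map codes [2], [8] and multi-frequency phase unwrapping. The closest analysis is that of Taherzadeh and Khandani [4, Sec. III], who obtain a bound with a logarithmic factor for the shift map and for a single torus. Our separation of small from large noise is of the same kind as theirs. Sending quantization indices together with an analog remainder is also standard; see [5]. Our contribution is to combine these ideas into a direct proof for torus layers.

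Sections II and III fix the model and the notation, and Section IV specifies the parameters of the scheme. Section V contains the separation inequality and Section VI the theorem. Appendix A, which the proof does not use, relates our parameters to the design criteria of [1].

## II. Communication Framework

Fix $N\ge1$ and identify $\mathbb R^{2N}$ with $\mathbb C^N$. A source value $x\in[0,1)$ is sent as $\sqrt P\,s(x)$, where $s(x)$ is a unit vector. The channel adds independent Gaussian noise of variance $\sigma^2$ to each real coordinate. Writing $\Gamma=P/\sigma^2$ for the SNR and dividing by $\sqrt P$, the receiver observes

$$y=s(x)+z,\qquad z\sim\mathcal N(0,\Gamma^{-1}I_{2N}).$$

From $y$ it forms an estimate $\hat x\in[0,1]$, and $\mathrm{mse}=E[(\hat X-X)^2]$. In asymptotic statements $P\to\infty$ and $N$, $\sigma$ are fixed.

## III. Background

### A. Flat Tori

For $y\in\mathbb C^N$ write $|y|=(|y_1|,\dots,|y_N|)$. A unit vector $c\in\mathbb R^N$ with positive entries defines the flat torus $T_c=\{p\in\mathbb C^N:|p|=c\}\subset S^{2N-1}$ (see [6]). The triangle inequality in each coordinate gives

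$$\big\|\,|y|-|y'|\,\big\|\le\|y-y'\|. \tag{1}$$

In particular, $T_c$ and $T_{c'}$ are at least $\|c-c'\|$ apart.

Let $\langle\theta\rangle$ be the distance from $\theta\in\mathbb R$ to the nearest integer. Since $|e^{2\pi i\theta}-1|=2\sin(\pi\langle\theta\rangle)$,

$$4\langle\theta\rangle\le|e^{2\pi i\theta}-1|\le2\pi\langle\theta\rangle. \tag{2}$$

The flat distance between the points $p=(c_je^{2\pi i\theta_j})_j$ and $q=(c_je^{2\pi i\theta'_j})_j$ of $T_c$ is $d(p,q)=2\pi\big(\sum_jc_j^2\langle\theta_j-\theta_j'\rangle^2\big)^{1/2}$. By (2),

$$\|p-q\|\le d(p,q)\le\tfrac\pi2\|p-q\|. \tag{3}$$

### B. Curves

A vector $u\in\mathbb Z^N$ with $\gcd(u_1,\dots,u_N)=1$ determines the closed curve

$$t\mapsto(c_1e^{2\pi iu_1t},\dots,c_Ne^{2\pi iu_Nt}) \tag{4}$$

on $T_c$. It has period one, constant speed, and length $2\pi\big(\sum_jc_j^2u_j^2\big)^{1/2}$.

## IV. The Torus Layer Scheme

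The parameters of the scheme of [1] are a collection of tori, a vector $u$ for each torus, and a factor $\alpha\in(0,1)$ by which the closed curves are opened. We allow any fixed $\alpha$. The other parameters are determined by an integer $a\ge2$, large enough that $\alpha\le a/(a+1)$. Put

$$M=a^{N-1},\qquad \delta=\frac1{4a\sqrt N}.$$

### A. Torus Layers

Take all vectors $c$ with

$$c_1,\dots,c_{N-1}\in\{2\delta m: m=a,a+1,\dots,2a-1\},\qquad c_N=\Big(1-\sum_{j<N}c_j^2\Big)^{1/2}.$$

The first $N-1$ entries lie in $[1/(2\sqrt N),\,1/\sqrt N)$, so

$$c_N\ge\frac1{\sqrt N},\qquad c_j\ge\frac1{2\sqrt N}\quad\text{for all }j. \tag{5}$$

There are $M$ such vectors $c^{(1)},\dots,c^{(M)}$, and any two differ by at least $2\delta$ in some coordinate. By (1), their tori $T_1,\dots,T_M$ are pairwise at least $2\delta$ apart.

### B. Curves on Each Torus

On $T_k$ let $s_k(t)$ be the curve (4) with

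$$u=(1,a,\dots,a^{N-1}).$$

Let $L_k$ be its length, and let $L=\sum_kL_k$. The largest entry of $u$ is $u_N=M$, so (5) gives

$$\frac{2\pi M}{\sqrt N}\le L_k\le2\pi M,\qquad\text{and hence}\qquad \frac{L_k}{L}\le\frac{\sqrt N}{M}. \tag{6}$$

### C. Encoding

As in [1, Sec. IV-C], divide $[0,1)$ into consecutive intervals $I_k=[b_{k-1},b_k)$ of lengths $|I_k|=L_k/L$. Each $x\in I_k$ is encoded by writing

$$x=b_{k-1}+|I_k|\,t/\alpha,\quad 0\le t<\alpha,\qquad\text{and setting}\qquad s(x)=s_k(t). \tag{7}$$

The factor $\alpha$ is prescribed in [1] at the end of Section VII, to keep the two ends of $I_k$ from receiving nearly the same signal. It amounts to using $\alpha u$ in place of $u$. The asymptotic analysis in [1] leaves it implicit, but it is needed there too, as Proposition 2 shows.

### D. Decoding

A decoder selects $\hat k\in\{1,\dots,M\}$ and $\hat t\in[0,\alpha]$, and outputs $\hat x=b_{\hat k-1}+|I_{\hat k}|\,\hat t/\alpha$. Write $\hat s=s_{\hat k}(\hat t)$. We treat both decoders of [1, Sec. IV-D], with ties broken by a fixed measurable rule.

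- The *maximum likelihood decoder* minimizes $\|y-\hat s\|$.
- The *two-stage decoder* first selects the $c^{(\hat k)}$ nearest to $|y|$. It then takes a point $\bar y\in T_{\hat k}$ nearest to $y$, and selects $\hat t$ to minimize the flat distance $d(\bar y,\hat s)$.

**Lemma 1.** *For either decoder, $\|z\|<\delta$ implies $\|\hat s-s(x)\|\le2\pi\|z\|$.*

*Proof.* For maximum likelihood, $\|y-\hat s\|\le\|y-s(x)\|=\|z\|$, so $\|\hat s-s(x)\|\le2\|z\|$.

For the two-stage decoder, let $x\in I_k$. By (1), $|y|$ is at distance less than $\delta$ from $c^{(k)}$, so $\hat k=k$. Then $\|y-\bar y\|\le\|z\|$, and so $\|\bar y-s(x)\|\le2\|z\|$. By (3) and the choice of $\hat t$,

$$\|\hat s-s(x)\|\le d(\hat s,\bar y)+d(\bar y,s(x))\le2\,d(\bar y,s(x))\le2\pi\|z\|.\qquad\blacksquare$$

## V. A Separation Inequality

The following inequality controls at once the stretch of a curve and the distance between its folds.

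**Lemma 2.** *If $\tau=|t-t'|\le a/(a+1)$, then for every $k$,*

$$\|s_k(t)-s_k(t')\|\ge\min\Big\{2\delta,\ \frac{2M\tau}{\sqrt N}\Big\}.$$

*Proof.* Put $\eta=1/(a+1)$, so that $\tau\le a\eta=1-\eta$. We claim that some $j\in\{0,\dots,N-1\}$ satisfies

$$\langle a^j\tau\rangle\ge\min\{\eta,M\tau\}.$$

If $M\tau\le\eta$, take $j=N-1$. Otherwise take the least $j\ge0$ with $a^j\tau>\eta$. Then $a^j\tau\le a\eta=1-\eta$, by hypothesis if $j=0$ and by minimality if $j>0$. Hence $\langle a^j\tau\rangle\ge\eta$, which proves the claim.

By (2) and (5), coordinate $j+1$ alone gives

$$\|s_k(t)-s_k(t')\|\ge\frac{2}{\sqrt N}\min\{\eta,M\tau\}.$$

Finally, $2\eta/\sqrt N\ge2\delta$. $\blacksquare$

## VI. Mean Squared Error Analysis

We can now prove [1, Thm. 3] in a slightly stronger form.

**Theorem 1.** *For the scheme of Section IV, with either decoder, every $x\in[0,1)$ satisfies*

$$E[(\hat X-x)^2\mid X=x]\le\frac{2\pi^2N^3}{\alpha^2\,\Gamma\,a^{4N-4}}+2^N\exp\Big(-\frac{\Gamma}{64\pi^2Na^2}\Big). \tag{8}$$

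*Consequently, for any fixed $\alpha\in(0,1)$ and any source on $[0,1)$, the choice*

$$a=\Big\lfloor\frac1{36N}\sqrt{\frac{\Gamma}{\ln\Gamma}}\Big\rfloor$$

*gives*

$$\mathrm{mse}=O\big(P^{-(2N-1)}(\ln P)^{2N-2}\big).$$

*In particular, $\mathrm{mse}=O(P^{-(2N-1)+\mu})$ for every $\mu>0$.*

*Proof.* Let $s(x)=s_k(t)$ as in (7), and suppose first that $\|z\|<\delta/\pi$. By Lemma 1,

$$\|\hat s-s(x)\|\le2\pi\|z\|<2\delta.$$

Distinct tori are at least $2\delta$ apart, so $\hat k=k$. Since $|\hat t-t|\le\alpha\le a/(a+1)$, Lemma 2 gives $|\hat t-t|\le\pi\sqrt N\,\|z\|/M$. By (6),

$$|\hat x-x|=\frac{|I_k|}{\alpha}\,|\hat t-t|\le\frac{\pi N}{\alpha M^2}\,\|z\|.$$

For all other $z$ we use $|\hat x-x|\le1$. Therefore

$$E[(\hat X-x)^2\mid X=x]\le\frac{\pi^2N^2}{\alpha^2M^4}\,E\|z\|^2+\Pr\big(\|z\|\ge\delta/\pi\big).$$

Here $E\|z\|^2=2N/\Gamma$. Also $E\,e^{\Gamma\|z\|^2/4}=2^N$, so Markov's inequality bounds the probability by $2^Ne^{-\Gamma\delta^2/(4\pi^2)}$. Substituting the values of $M$ and $\delta$ gives (8).

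The stated $a$ tends to infinity with $P$, so it is admissible for large $P$. Since $36^2>128\pi^2$, the second term of (8) is at most $2^N\Gamma^{-2N}$. The first term is $O\big(\Gamma^{-1}(\ln\Gamma/\Gamma)^{2N-2}\big)$. Averaging over $x$ completes the proof. $\blacksquare$

## VII. Conclusion

A grid of tori and one exponential sequence are enough for the Torus Layer Scheme to reach the exponent $2N-1$. The parameters are given in closed form, the same choice works for all $\mu$, and the bound concerns the true mse, with no low noise approximation. We have not optimized the constants. The dense projections constructed in [1] remain useful for that purpose, although the exponent does not depend on them.

## Appendix A

### A. Length and Small-Ball Radius

A union of closed curves has *small-ball radius* at least $\delta$ if each of its points $p$ is the unique point of the union nearest to $p+n$, whenever $n$ is normal to the curve at $p$ and $\|n\|<\delta$. The design rule of [1] asks for tori $2\delta$ apart that carry long curves of small-ball radius $\delta$. Our parameters obey this rule.

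**Proposition 1.** *If $a\ge3\sqrt N$, the union of the closed curves $s_1,\dots,s_M$ has small-ball radius at least $\delta$. Its length is $L=\Theta(\delta^{-(2N-2)})$ as $a\to\infty$.*

*Proof.* The length estimate follows from (6). Let $p=s_k(t)$, let $n$ be as above, and let $q\ne p$ be another point of the union. With the real inner product, we must show that

$$2\,n\cdot(q-p)<\|q-p\|^2.$$

If $\|q-p\|\ge2\delta$, this follows from the Cauchy–Schwarz inequality. Otherwise $q=s_k(t+\tau)$ with $0<|\tau|\le1/2$, and Lemma 2 gives $\|q-p\|^2\ge4M^2\tau^2/N$. Since $n\cdot\dot s_k(t)=0$ and $\|\ddot s_k\|\le4\pi^2M^2$, Taylor's formula gives $2\,n\cdot(q-p)<4\pi^2\delta M^2\tau^2$. The hypothesis on $a$ ensures that $\pi^2\delta\le1/N$, which finishes the proof. $\blacksquare$

### B. Why the Curves Are Opened

The next bound is an instance of the standard two-point method. We write $Q$ for the standard normal tail function.

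**Proposition 2.** *Use the encoder (7) with $\alpha=1$ and any $M$ closed curves (4) of total length $L$. For a uniform source and any decoder,*

$$\mathrm{mse}\ge\frac{Q(1)}{16M}\,h,\qquad h=\min\Big\{\frac1{L\sqrt\Gamma},\ \frac1{8M}\Big\}.$$

*Proof.* Call $I_k$ long if $|I_k|\ge1/(2M)$. The long intervals have total length at least $1/2$, so their squared lengths sum to at least $1/(4M)$.

In a long interval, pair $x=b_{k-1}+v$ with $x'=b_k-v$, for $0<v<h$. Then $x'-x\ge|I_k|/2$, so every estimate satisfies

$$(\hat x-x)^2+(\hat x-x')^2\ge|I_k|^2/8.$$

The curve is closed and $s$ has speed $L$, so $\|s(x)-s(x')\|\le2hL\le2/\sqrt\Gamma$. The pointwise minimum of the two densities of $y$ therefore has integral

$$2Q\big(\sqrt\Gamma\,\|s(x)-s(x')\|/2\big)\ge2Q(1).$$

Hence the conditional mean squared errors at $x$ and $x'$ sum to at least $Q(1)|I_k|^2/4$. Integrating over $v$ and summing over the long intervals gives the bound. $\blacksquare$

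Both our parameters and those of [1, Appendix A] have $M=O(P^{(N-1)/2})$ and $L=O(P^{N-1})$. With $\alpha=1$ they would give $\mathrm{mse}=\Omega(P^{-(3N/2-1)})$, which falls short of the exponent $2N-1$. The opening prescribed in [1] is thus part of the scheme to which the theorem applies, and Theorem 1 covers every fixed $\alpha<1$.
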